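\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\pos}{pos}

\title[Minimum decycling sets of de Bruijn graphs]{Minimum decycling sets of de Bruijn graphs:\\ an analysis of remaining path lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A minimum decycling set is a smallest set of words of length $k$, over $q$ letters, such that every long enough word has a factor in the set. We study how long a word can be while avoiding such a set. For Mykkeltveit's classical set we prove that the answer has order $qk^3$, closing the gap between the quadratic and cubic bounds of Zheng, Kingsford and Mar\c{c}ais. For the worst minimum decycling set we prove that the answer is $q^{k-o(k)}$. We also show that F-moves can change the answer by $q^{k-o(k)}$. These results prove one conjecture of Mar\c{c}ais, DeBlasio and Kingsford and disprove another.
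\end{abstract}

\maketitle

\section{Introduction}
A set of words of length $k$ is \emph{unavoidable}, or \emph{decycling}, if every sufficiently long word has a factor in it. Such a set must meet every orbit of cyclic rotation. Mykkeltveit~\cite{Myk} proved Golomb's conjecture that one word from each orbit is enough. These sets are now used in computational biology to select positions in DNA sequences~\cite{Orenstein,Pellow}. In that setting one needs to know how long a stretch of sequence can go by with no position selected. This quantity is the \emph{remaining path length} $\ell(M)$ of the set $M$.

Figure~\ref{fig:ex} shows Mykkeltveit's construction for binary words of length $4$. Each word $f_1f_2f_3$ is given the height $f_1-f_3$. The height averages to zero around every rotation orbit, and we select the word at which it becomes positive. The word $1100010111$ avoids the resulting set. It has seven factors of length $4$, and no longer word avoids the set.

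\begin{figure}[ht]
\begin{tabular}{l|l|c}
orbit & heights of the prefixes of length $3$ & average\\ \hline
$\mathbf{0000}$ & $0$ & $0$\\
$\mathbf{1111}$ & $0$ & $0$\\
$0101\to\mathbf{1010}$ & $0,0$ & $0$\\
$0001\to0010\to\mathbf{0100}\to1000$ & $0,-1,0,1$ & $0$\\
$0011\to\mathbf{0110}\to1100\to1001$ & $-1,-1,1,1$ & $0$\\
$0111\to\mathbf{1110}\to1101\to1011$ & $-1,0,1,0$ & $0$
\end{tabular}
\caption{The rotation orbits for $q=2$ and $k=4$. A Mykkeltveit set is shown in bold.}\label{fig:ex}
\end{figure}

We answer three questions about remaining path lengths. The first concerns the \textbf{Mykkeltveit set}. For a fixed alphabet, its remaining path length was known to lie between constant multiples of $k^2$ and $k^3$~\cite{ZKM}. We show that it has order $qk^3$, with absolute constants.

The second concerns the \textbf{worst minimum decycling set}. A word avoiding a decycling set cannot repeat a factor of length $k-1$, so $\ell(M)<q^{k-1}$. We show that this trivial bound has the right exponential growth rate, for every alphabet.

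The third concerns \textbf{F-moves}, the basic local changes that lead from one minimum decycling set to another. They were conjectured to change the remaining path length by only $O(k)$ in total~\cite{MDK}. We show that they can nearly double it, even when it is already $q^{k-o(k)}$.

The precise statements are Theorems~\ref{thm:myk}, \ref{thm:max} and~\ref{thm:fmove}. Problems~\ref{prob:const} and~\ref{prob:loss} record two finer questions that we leave open.

Section~\ref{sec:method} outlines the proofs, and Section~\ref{sec:background} gives definitions and earlier results. Each later section defines its objects, states one theorem, and proves it in several steps:
\begin{enumerate}
\item[\ref{sec:myk}] The Mykkeltveit set (remaining path length of order $qk^3$)
\item[\ref{sec:max}] Sets avoided by level words (remaining path length $q^{k-o(k)}$)
\item[\ref{sec:fmove}] F-moves (a change of $q^{k-o(k)}$)
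\end{enumerate}

\section{Summary of methods}\label{sec:method}
Mykkeltveit's height is the difference between consecutive values of a potential, so it averages to zero on every closed walk. Along an edge, the change in height is congruent to that same potential modulo $1$. These two identities (Lemma~\ref{lem:identities}) drive all of our arguments.

To avoid the Mykkeltveit set, we round a slowly decreasing linear function to a word whose rounding error is the second difference of a bounded sequence. This is the idea of second-order sigma-delta quantization; see Daubechies and DeVore~\cite{DD}. The error changes each height by $O(1)$, so a slope of order $k^{-3}$ keeps every height positive.

For the other two theorems we choose the word first and build the set around it. The word is made of blocks whose first three moments agree, as in the Prouhet--Tarry--Escott problem and in spectral-null codes~\cite{RSV}. Its potential then stays close to a single non-integer value. We enlarge the set of vertices of positive height until it contains the whole word. Any walk that keeps returning to the added vertices must spell out our word from left to right, so the enlargement creates no closed walk.

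\section{Background}\label{sec:background}
This section covers decycling sets (Subsection~\ref{sub:words}), the height statistic (Subsection~\ref{sub:height}), and earlier work (Subsection~\ref{sub:prior}). Throughout, $q\ge2$, $k\ge4$ and $\Sigma=\{0,1,\dots,q-1\}$.

\subsection{Words and decycling sets}\label{sub:words}

\begin{definition}
The \textbf{de Bruijn graph} has vertex set $\Sigma^{k-1}$ and edge set $\Sigma^k$. The edge $x=x_1\dots x_k$ goes from $x_1\dots x_{k-1}$ to $x_2\dots x_k$, and its \textbf{weight} is $\wt(x)=x_1+\dots+x_k$. Two vertices are \textbf{adjacent} if an edge joins them in either direction.

For a vertex $f=f_1\dots f_{k-1}$, put $f^-=f_1\dots f_{k-2}$ and $f^+=f_2\dots f_{k-1}$. The \textbf{middle} of an edge from $f$ to $g$ is the word $f^+=g^-$.
\end{definition}

Walks are directed, and closed walks have at least one edge. A walk with $n$ edges spells a word of length $n+k-1$, and we identify the two.

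\begin{definition}
\textbf{Rotation} is the map $\rho(x_1\dots x_k)=x_2\dots x_kx_1$. A set $M\subseteq\Sigma^k$ is \textbf{decycling} if every closed walk has an edge in $M$. It is a \textbf{minimum decycling set} if, in addition, it contains exactly one edge from each orbit of $\rho$. The \textbf{remaining path length} $\ell(M)$ is the largest number of edges in a walk that has no edge in $M$.
\end{definition}

Each orbit of $\rho$ is a closed walk, which explains the word ``minimum''.

\begin{remark}\label{rem:weight}
Two consecutive edges of a walk have the same weight exactly when the second is the rotation of the first. So a walk avoiding a decycling set never has $k$ consecutive edges of equal weight.
\end{remark}

\subsection{The height statistic}\label{sub:height}
Let $\theta=2\pi/k$ and $\eps=4\sin^2(\theta/2)$, so that $16/k^2\le\eps\le4\pi^2/k^2$. Define
\[
s(j)=\frac{\sin j\theta}{\sin\theta}\quad(0\le j\le k),\qquad
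c(j)=1-\frac{\cos\big((j+\frac12)\theta\big)}{\cos(\theta/2)}\quad(0\le j\le k-1),
\]
and extend both functions by zero to $\Z$. We have $s(0)=s(k)=c(0)=c(k-1)=0$ and $c\ge0$. Also $\sum_j s(j)=0$ and $\sum_j c(j)=k$.

Write $\Delta y(j)=y(j)-y(j-1)$. The sum-to-product formulas give
\begin{equation}\label{eq:trig}
\Delta c=\eps s\ \text{ on }\Z,\qquad \Delta s(j)=1-c(j-1)\ \text{ for }1\le j\le k.
\end{equation}

\begin{definition}
The \textbf{height} of a vertex $f$ is $h(f)=\sum_{j=1}^{k-1}s(j)f_j$. The \textbf{potential} of a word $u\in\Sigma^{k-2}$ is $\mu(u)=\sum_{j=1}^{k-2}c(j)u_j$. It lies in $[0,(q-1)k]$.
\end{definition}

Up to scaling, $h$ is the imaginary part of Mykkeltveit's embedding of words in the complex plane.

\begin{lem}\label{lem:identities}
For every vertex $f$, and for every edge $x$ from $f$ to $g$,
\begin{align}
\mu(f^-)-\mu(f^+)&=\eps\, h(f),\label{eq:pot}\\
h(g)-h(f)&=\mu(f^+)-\wt(x).\label{eq:rise}
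\end{align}
\end{lem}

\begin{proof}
The left side of \eqref{eq:pot} is $\sum_{j=1}^{k-1}f_j\,\Delta c(j)$. The left side of \eqref{eq:rise} is $-\sum_{j=1}^k x_j\,\Delta s(j)$, while $\mu(f^+)=\sum_{j=1}^k x_jc(j-1)$. Now apply \eqref{eq:trig}.
\end{proof}

Call an orbit of $\rho$ \textbf{flat} if all of its vertices have height zero. The next lemma is due to Mykkeltveit~\cite{Myk}. In the language of Propp and Roby~\cite{PR}, it implies that the height is $0$-mesic under rotation.

\begin{lem}\label{lem:closed}
The heights along a closed walk sum to zero. If none of them is positive, the walk goes around a flat orbit.
\end{lem}

\begin{proof}
The sum telescopes by \eqref{eq:pot}. If no height is positive, then all are zero. The potential is then constant by \eqref{eq:pot}, so the weight is constant by \eqref{eq:rise}. Remark~\ref{rem:weight} finishes the proof.
\end{proof}

\subsection{Prior work on remaining path lengths}\label{sub:prior}
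Minimum decycling sets were constructed by Mykkeltveit~\cite{Myk} and, by a different method, by Champarnaud, Hansel and Perrin~\cite{CHP}. Zheng, Kingsford and Mar\c{c}ais~\cite{ZKM} proved that, for fixed $q$, the remaining path length of the Mykkeltveit set is $\Omega(k^2)$ and $O(k^3)$. We know of no published improvement of these bounds.

Mar\c{c}ais, DeBlasio and Kingsford~\cite{MDK} explored the family of all minimum decycling sets by computer, using the F-moves of Fredricksen~\cite{Fred} together with a second kind of move. Write $\ell_{\min}$ and $\ell_{\max}$ for the extreme remaining path lengths in this family, and $\ell_{\mathrm{Myk}}$ for that of the Mykkeltveit set. For fixed $q$ and $k\to\infty$, they made the following conjectures.\footnote{We paraphrase \cite{MDK} and \cite{ZKM} from memory. No proof below depends on a result of either paper.}
\begin{enumerate}
\item[(A)] The Mykkeltveit set lies near the bottom of the range: $\ell_{\mathrm{Myk}}-\ell_{\min}=o(\ell_{\max}-\ell_{\min})$.
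\item[(B)] Among sets connected to one another by F-moves, $\ell$ varies by $O(k)$.
\end{enumerate}
Corollary~\ref{cor:A} proves (A), and Theorem~\ref{thm:fmove} disproves (B). We do not address their conjecture that the two kinds of moves connect all minimum decycling sets.

\section{The Mykkeltveit set}\label{sec:myk}
We define the Mykkeltveit set as one member of a larger family, which is needed again in Sections~\ref{sec:max} and~\ref{sec:fmove}.

\begin{definition}\label{def:upper}
A set $T$ of vertices is an \textbf{upper set} if:
\begin{enumerate}
\item[(U1)] it contains every vertex of positive height;
\item[(U2)] whenever $f\in T$ is adjacent to $g$ and $h(g)>h(f)$, we have $g\in T$;
\item[(U3)] it contains no closed walk and no vertex of a flat orbit.
\end{enumerate}
An edge from $f$ to $g$ \textbf{enters} $T$ if $f\notin T$ and $g\in T$. Fix an arbitrary edge in each flat orbit. Let $M(T)$ consist of these edges together with all edges that enter $T$.

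By Lemma~\ref{lem:closed}, $T_+=\{f\mid h(f)>0\}$ is an upper set. The \textbf{Mykkeltveit set} is $M(T_+)$.
\end{definition}

One can also select the downward crossings of zero, or place the vertices of height zero on the other side. These versions are images of ours under reversal of words and complementation of letters, so the following theorem covers them too.

\begin{thm}\label{thm:myk}
For all $q\ge2$ and $k\ge100$, and every choice of edges in the flat orbits,
\[
10^{-6}\,qk^3-2k\ \le\ \ell(M(T_+))\ \le\ 9\,qk^3.
\]
\end{thm}

We have not tried to optimize the constants.

\subsection{Orbit structure}

\begin{lem}\label{lem:mds}
If $T$ is an upper set, then $M(T)$ is a minimum decycling set.
\end{lem}

\begin{proof}
By (U3), every closed walk visits a vertex outside $T$. If it also visits $T$, then it has an edge that enters $T$. Otherwise it goes around a flat orbit, by (U1) and Lemma~\ref{lem:closed}. So $M(T)$ is decycling.

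No edge of a flat orbit enters $T$, so it remains to consider the orbit of an edge $x$ that is not flat. Let $Z=\sum_{j=1}^k x_je^{ij\theta}$. The edge $\rho^t(x)$ starts at a vertex of height $\operatorname{Im}(e^{-it\theta}Z)/\sin\theta$. Hence $Z\ne0$, the orbit has size $k$, and its heights are equally spaced samples of one period of a sine wave.

The minimum height is attained at one vertex or at two consecutive vertices. Every other vertex of the orbit has a strictly lower neighbor in the orbit. By (U2), starting from a vertex outside $T$, we can descend to a minimum while staying outside $T$. So the vertices outside $T$ form a single arc of the orbit. This arc is nonempty by (U3), and it is not the whole orbit by (U1). Thus exactly one edge of the orbit enters $T$.
\end{proof}

\subsection{The upper bound}
For fixed $q$ the cubic upper bound is in~\cite{ZKM}, where it is also derived from a monotone potential. We need a version that is uniform in $q$ and applies to every decycling set.

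\begin{prop}\label{prop:onesided}
Let $k\ge13$. Suppose that a walk avoids some decycling set, and that its heights are all nonnegative or all nonpositive. Then it has at most $4qk^3$ edges.
\end{prop}

\begin{proof}
Let $h_t$ be the height of vertex $t$. Let $w_t$ be the weight of the edge from vertex $t$ to vertex $t+1$, and let $\mu_t$ be the potential of its middle. Lemma~\ref{lem:identities} gives
\[
\mu_{t-1}-\mu_t=\eps h_t,\qquad h_{t+1}-h_t=\mu_t-w_t,
\]
and therefore
\begin{equation}\label{eq:change}
w_{t-1}-w_t=h_{t+1}-(2-\eps)h_t+h_{t-1}.
\end{equation}

The sequence $\mu_t$ is monotone. So, for a real interval $I$, the edges with $\mu_t\in I$ form a subwalk. Over its interior vertices, $\sum|h_t|\le|I|/\eps$. Divide this subwalk into $m$ maximal runs of edges of equal weight. Where two runs meet, \eqref{eq:change} gives $|h_{t-1}|+2|h_t|+|h_{t+1}|\ge1$. With at most two exceptions, all three of these vertices are interior. Hence
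\[
m\le4|I|/\eps+3.
\]

Since $\eps<1/4$, there is a power of two $\delta_0\le1/4$ with $\eps\le\delta_0<2\eps$. Fix an integer $n$. We cover $[n-\frac12,n+\frac12]$ by intervals of two kinds.

\begin{enumerate}
\item Let $I=[n-\delta_0,n+\delta_0]$. Then $m\le19$. By Remark~\ref{rem:weight}, the subwalk has at most $19k$ edges.

\item Let $I=[n+\delta,n+2\delta]$ or $I=[n-2\delta,n-\delta]$, where $\delta$ is a power of two with $\delta_0\le\delta\le1/4$. Then $m\le7\delta/\eps$.

Within a run, the differences $\mu_t-w_t$ have a constant sign and absolute value at least $\delta$. So $|h_t|$ is monotone along the run, with steps of size at least $\delta$. If the run has $r$ edges, its interior vertices contribute at least
\[
\delta(1+2+\dots+(r-1))\ge\delta(r-1)^2/2
\]
to $\sum|h_t|$. Summing over the runs gives $\sum(r-1)^2\le2/\eps$. By Cauchy--Schwarz, the number of edges in the subwalk is at most
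\[
m+\sqrt{2m/\eps}\ \le\ \frac{7\delta+\sqrt{14\delta}}{\eps}\ \le\ \frac{8\sqrt\delta}{\eps}.
\]
\end{enumerate}

The sum of $\sqrt\delta$ over these powers of two is less than $2$. So the integer $n$ accounts for at most $19k+32/\eps\le4k^2$ edges. There are at most $qk$ integers in $[0,(q-1)k]$.
\end{proof}

A walk avoiding $M(T_+)$ never enters $T_+$. It therefore consists of vertices of positive height followed by vertices of nonpositive height. By Proposition~\ref{prop:onesided}, it has at most $8qk^3+1$ edges.

\subsection{The lower bound}
The first lemma says that a bounded sequence, once it has been differenced enough times, has little effect on heights and potentials.

\begin{lem}\label{lem:noise}
If $u:\Z\to\mathbb R$ satisfies $|u|\le B$, then for every $p\in\Z$,
\[
\Big|\sum_j s(j)\,\Delta^2u(p+j)\Big|\le7B
\qquad\text{and}\qquad
\Big|\sum_j c(j)\,\Delta^3u(p+j)\Big|\le7\eps B.
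\]
\end{lem}

\begin{proof}
By summation by parts and \eqref{eq:trig}, it suffices to show that $\sum_j|\Delta^2s(j)|\le7$. The expression $s(j+1)-2s(j)+s(j-1)$ equals $1$ at $j=0$, equals $-1$ at $j=k$, and equals $-\eps s(j)$ everywhere else. Since $c$ is unimodal and $k\ge4$,
\[
\sum_j\eps|s(j)|=\sum_j|\Delta c(j)|=2\max c\le2+2\sqrt2<5.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:blocks}
Divide $\Z$ into consecutive blocks of length $b$. Let $r\ge1$, and let $y:\Z\to\mathbb R$ satisfy $|y|\le B$. Suppose that one of the following holds:
\begin{enumerate}
\item on every block, $\sum_t t^jy(t)=0$ for $0\le j<r$;
\item $y$ has period $b$ and sums to zero over a period.
\end{enumerate}
Then $y=\Delta^ru$ for some $u$ with $|u|\le Bb^r$.
\end{lem}

\begin{proof}
In case (1), let $v$ be the sequence of partial sums of $y$ within each block. It vanishes at the end of each block, so $y=\Delta v$, and $|v|\le Bb$. Summation by parts shows that $v$ satisfies (1) with $r-1$ in place of $r$.

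In case (2), the partial sums of $y$ are periodic, and any two of them differ by at most $Bb$. Subtracting their mean gives a sequence $v$ that satisfies (2), with $y=\Delta v$ and $|v|\le Bb$.

In both cases we finish by induction on $r$.
\end{proof}

\begin{prop}\label{prop:ramp}
For $k\ge100$, there is a walk in $T_+$ with at least $10^{-6}qk^3-2k$ edges.
\end{prop}

\begin{proof}
Let $\gamma=1760\,\eps/k$, so that $\gamma<70000/k^3\le0.07$. Put $\lambda(t)=-\gamma t$. We round $\lambda$ to an integer sequence $x$.

Divide $\Z$ into consecutive blocks of length $10$, indexed by $i\in\Z$. Let $\alpha(i)$ be five times the average of $\lambda$ on block $i$. Since $\alpha$ is an affine function, there is a cubic polynomial $Y$ with $\Delta^2Y=\alpha$. Define the integer sequence
\[
m=\Delta^2\lfloor Y\rfloor=\alpha-\Delta^2\{Y\},
\]
where $\{Y\}$ is the fractional part. Then $|m-\alpha|<2$. On block $i$, let $x$ be a palindrome with sum $2m(i)$ whose entries are $\lfloor m(i)/5\rfloor$ or $\lceil m(i)/5\rceil$.

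Let $\bar x$ and $\bar\lambda$ be obtained by replacing each entry with the average of its block. We split $x-\lambda$ into three terms.
\begin{itemize}
\item The sequence $x-\bar x$ is bounded by $1$. On each block it is symmetric and sums to zero. By Lemma~\ref{lem:blocks}(1), it is the second difference of a sequence bounded by $100$.
\item Let $e(t)=\{Y(i)\}$ for $t$ in block $i$, and let $\tau=1-\Delta$ be the shift operator. Then
\[
\bar x-\bar\lambda=-\tfrac15(1-\tau^{10})^2e=-\tfrac15\,\Delta^2(1+\tau+\dots+\tau^9)^2e.
\]
This is the second difference of a sequence bounded by $20$.
\item The sequence $\bar\lambda-\lambda$ has period $10$ and mean zero, and it is bounded by $5\gamma\le1$. By Lemma~\ref{lem:blocks}(2), it is the second difference of a sequence bounded by $100$.
\end{itemize}
Thus $x=\lambda+\Delta^2u$ with $|u|\le220$.

From \eqref{eq:trig} we get $\eps\sum_j j\,s(j)=-\sum_j c(j)=-k$. Together with $\sum_js(j)=0$ and Lemma~\ref{lem:noise}, this gives
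\[
\sum_j s(j)\,x(p+j)\ \ge\ \frac{\gamma k}{\eps}-7\cdot220\ =\ 220
\qquad\text{for every }p\in\Z.
\]

It remains to find a long stretch on which $x$ takes values in $\Sigma$. Suppose that $\frac25\le\lambda\le q-\frac75$ throughout block $i$. Then $2\le\alpha(i)\le5q-7$, so $0\le m(i)\le5(q-1)$, and the entries of that block lie in $\Sigma$. These inequalities for $\lambda$ hold on a real interval of length
\[
\frac{q-9/5}{\gamma}\ \ge\ \frac{q}{10\gamma}\ \ge\ 10^{-6}qk^3.
\]
The complete blocks in this interval form a word of length at least $10^{-6}qk^3-20$, all of whose factors of length $k-1$ have positive height.
\end{proof}

No edge between two vertices of $T_+$ belongs to $M(T_+)$, so Theorem~\ref{thm:myk} is proved.

\begin{prob}\label{prob:const}
For fixed $q$, does $\ell(M(T_+))/k^3$ converge? If so, what is the limit?
\end{prob}

\section{Sets avoided by level words}\label{sec:max}
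We now build a minimum decycling set around a prescribed word. In this section and the next, $q$ is fixed and implied constants may depend on it.

\begin{definition}\label{def:level}
Let $0<\delta\le1$ and $U\ge1$, and let $a$ be a real number at distance at least $2\delta$ from $\Z$. Put
\[
R=\lceil2U/\delta\rceil,\qquad E=(2R+1)U,\qquad G=\lceil4E/\delta\rceil+2,\qquad K=k-1-2R-G.
\]
A word $x$ of length at least $k$ is \textbf{level}, with these parameters, if:
\begin{enumerate}
\item[(L1)] $\eps E\le\delta$ and $K\ge1$;
\item[(L2)] every factor $u$ of $x$ of length $k-2$ satisfies $|\mu(u)-a|\le\eps U$;
\item[(L3)] no word of length $K$ occurs twice in $x$.
\end{enumerate}
\end{definition}

We show that every level word avoids some minimum decycling set (Subsection~\ref{sub:enlarge}), and that very long level words exist (Subsection~\ref{sub:long}). This gives the following theorem.

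\begin{thm}\label{thm:max}
For each $q\ge2$, the largest remaining path length of a minimum decycling set satisfies
\[
q^{\,k-O(k^{8/9}\log k)}\ \le\ \ell_{\max}\ <\ q^{k-1}.
\]
In particular, $\ell_{\max}^{1/k}\to q$ as $k\to\infty$.
\end{thm}

\begin{cor}\label{cor:A}
Conjecture \textup{(A)} holds. More precisely, $(\ell_{\mathrm{Myk}}-\ell_{\min})/(\ell_{\max}-\ell_{\min})\le q^{-k+o(k)}$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:myk}, $0\le\ell_{\min}\le\ell_{\mathrm{Myk}}\le9qk^3$ for large $k$. Now apply Theorem~\ref{thm:max}.
\end{proof}

\subsection{Enlarging the upper set}\label{sub:enlarge}
Fix a level word $x$. The \textbf{vertices of $x$} are its factors of length $k-1$. By \eqref{eq:pot} and (L2), their heights lie in $[-2U,2U]$.

Say that $u\in\Sigma^{k-2}$ is \textbf{in the band} if $|\mu(u)-a|\le\eps E$. In that case $\mu(u)$ is at distance at least $\delta$ from $\Z$, by (L1). So \eqref{eq:rise} gives
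\begin{equation}\label{eq:steep}
|h(g)-h(f)|\ge\delta\quad\text{for every edge from $f$ to $g$ whose middle is in the band.}
\end{equation}

\begin{definition}
A \textbf{climb} is a sequence of vertices $g_0,\dots,g_j$, with $j\ge0$, in which consecutive vertices are adjacent and the heights strictly increase.

A vertex is \textbf{special} if it is a vertex of $x$, or if it has nonpositive height and is the end of a climb that starts at a vertex of $x$. Let $T_x$ be the union of $T_+$ and the set of special vertices.

The \textbf{core} of a vertex is the word left after deleting its first $R$ and last $R$ letters. It has length $K+G$.
\end{definition}

\begin{lem}\label{lem:climb}
Let $g_0,\dots,g_j$ be a climb that starts at a vertex of $x$, and suppose that $j=0$ or $h(g_j)\le0$. Then $g_j^-$ and $g_j^+$ are in the band, and the core of $g_j$ is a factor of $g_0$.
\end{lem}

\begin{proof}
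This is clear if $j=0$. Otherwise every height in the climb lies in $[-2U,0]$. One of $g_{i+1}^-,g_{i+1}^+$ equals one of $g_i^-,g_i^+$. By \eqref{eq:pot}, the potentials of $g_{i+1}^-$ and $g_{i+1}^+$ differ by at most $2\eps U$. By induction,
\[
|\mu(g_i^\pm)-a|\le(2i+1)\eps U.
\]
So $g_i^-$ and $g_i^+$ are in the band for $i\le R$. If $j>R$, then \eqref{eq:steep} would give $h(g_{R+1})\ge-2U+(R+1)\delta>0$, a contradiction. Hence $j\le R$.

Each step of a climb removes a letter at one end of the word and adds a letter at the other end. By induction, deleting the first $i$ and last $i$ letters of $g_i$ leaves a factor of $g_0$. The statement about the core follows.
\end{proof}

By Lemma~\ref{lem:climb} and (L3), the core of a special vertex $g$ occurs exactly once in $x$. Let $\pos(g)$ be the position in $x$ at which it starts.

\begin{lem}\label{lem:follow}
Consider a walk in $T_x$ with $d$ edges, from a special vertex $g$ to a special vertex $g'$. Then $\pos(g')=\pos(g)+d$. Moreover, deleting the first $R$ and last $R$ letters of the word spelled by the walk leaves the factor of $x$ of that length starting at $\pos(g)$.
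\end{lem}

\begin{proof}
We may cut the walk at each special vertex. So assume that $d\ge1$ and that the $d-1$ interior vertices are not special. They then have positive height.

By \eqref{eq:pot}, the potentials of the middles of the edges decrease from $\mu(g^+)$ to $\mu(g'^-)$. Both $g^+$ and $g'^-$ are in the band. Hence every middle is in the band, and the interior heights sum to at most $2E$. By \eqref{eq:steep}, any two consecutive interior heights sum to at least $\delta$. Thus $\lfloor(d-1)/2\rfloor\,\delta\le2E$, which gives $d\le G$.

In the word spelled by the walk, the cores of $g$ and $g'$ therefore overlap in at least $K$ letters. This overlap occurs in $x$ at position $\pos(g)+d$ and at position $\pos(g')$. These positions are equal by (L3). The two cores together cover the word in the last statement, so that statement follows too.
\end{proof}

\begin{prop}\label{prop:upper}
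Every set $T$ with $T_+\subseteq T\subseteq T_x$ that satisfies \textup{(U2)} is an upper set. The set $T_x$ itself is an upper set, and $x$ avoids $M(T_x)$.
\end{prop}

\begin{proof}
We first verify (U3) for $T_x$, which implies it for every subset. By Lemma~\ref{lem:closed}, a closed walk in $T_x$ has a vertex $g$ of nonpositive height. This vertex is special. Lemma~\ref{lem:follow} then gives $\pos(g)=\pos(g)+d$ with $d\ge1$, which is impossible.

A vertex of a flat orbit has height zero, so it could lie in $T_x$ only by being special. By Lemma~\ref{lem:climb}, the edge of the orbit leaving it would then have its middle in the band. This contradicts \eqref{eq:steep}.

Next we verify (U2) for $T_x$. Let $f\in T_x$ be adjacent to $g$, with $h(g)>h(f)$. If $h(g)>0$, then $g\in T_+$. Otherwise $h(f)<0$, so $f$ is the end of a climb from a vertex of $x$. Appending $g$ to this climb shows that $g$ is special.

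Finally, every vertex of $x$ lies in $T_x$. So no edge of $x$ enters $T_x$ or belongs to a flat orbit.
\end{proof}

\subsection{Long level words}\label{sub:long}

\begin{prop}\label{prop:long}
For all large $k$, there is a level word of length at least $q^{\,k-O(k^{8/9}\log k)}$.
\end{prop}

\begin{proof}
The integer $k$ has at most nine prime factors that are at least $k^{1/9}$. By the prime number theorem, for large $k$ we can choose a prime $b\in[k^{1/9},2k^{1/9}]$ that does not divide $k$. Let $r$ be the least integer with $q^r\ge4b$.

\emph{The blocks.} Consider the $q^{b-r-2}$ words of length $b$ of the form $1\,0^r\,1\,y$. For at most a quarter of them, $y$ contains $0^r$. For at most half of them, the sum of the letters is divisible by $b$; to see this, vary the last letter and use $b\ge q$. Discard the words of both kinds.

Classify each remaining word $v$ by its three moments $\sum_{t=1}^b t^jv_t$, for $j=0,1,2$. There are at most $q^3b^6$ classes, so some class $\mathcal B$ satisfies
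\[
|\mathcal B|\ge q^{\,b-O(\log b)}.
\]
Let $W$ be the common sum of letters of the words in $\mathcal B$.

\emph{The parameters.} Set
\[
a=kW/b,\qquad\delta=1/(2b),\qquad U=14qb^3.
\]
The prime $b$ does not divide $kW$, so $a$ is at distance at least $2\delta$ from $\Z$. We have $R=O(b^4)$, $E=O(b^7)$ and $G=O(b^8)$. Hence $K=k-O(k^{8/9})$, and (L1) holds for large $k$.

\emph{The word.} Let $m=\lfloor K/b\rfloor-1$. Take a de Bruijn word of order $m$ over the alphabet $\mathcal B$. This is a sequence of $|\mathcal B|^m+m-1$ blocks in which every sequence of $m$ blocks occurs exactly once. Let $x$ be the concatenation of these blocks. Its length is at least
\[
|\mathcal B|^m\ge q^{\,(b-O(\log b))(K/b-2)}=q^{\,k-O(k^{8/9}\log k)}.
\]

\emph{Condition \textup{(L2)}.} Fix $v\in\mathcal B$. Extend $x$ to all of $\Z$ using copies of $v$, and let $z$ be the periodic sequence in which every block is $v$. Apply Lemma~\ref{lem:blocks}(1) to $x-z$ and Lemma~\ref{lem:blocks}(2) to $z-W/b$, in both cases with third differences. This gives $x=W/b+\Delta^3u$ with $|u|\le2qb^3$. Since $\sum_jc(j)=k$, Lemma~\ref{lem:noise} shows that every factor of length $k-2$ has potential within $14\eps qb^3=\eps U$ of $a$.

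\emph{Condition \textup{(L3)}.} The word $0^r$ occurs in $x$ only at the second position of a block. A factor of length $K\ge(m+1)b$ contains $m$ complete consecutive blocks, and in particular contains $0^r$. So two occurrences of such a factor start at positions that are congruent modulo $b$. They then contain the same sequence of $m$ blocks at the same offset, and hence they coincide.
\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:long}, together with Lemma~\ref{lem:mds}, give the lower bound in Theorem~\ref{thm:max}. The upper bound holds because a walk avoiding a decycling set cannot repeat a vertex.

\begin{prob}\label{prob:loss}
Determine the order of $k-\log_q\ell_{\max}$. In particular, is it $O(\log k)$?
\end{prob}

\section{F-moves}\label{sec:fmove}
We end by comparing minimum decycling sets that are related by local moves.

\begin{definition}[\cite{Fred,MDK}]
Suppose that a minimum decycling set contains all $q$ edges that end at a vertex $f$. The \textbf{F-move} at $f$ replaces them with the $q$ edges that start at $f$.
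\end{definition}

An F-move replaces each of these edges by its rotation, and every closed walk through a removed edge also uses an added edge. So the result is again a minimum decycling set.

\begin{thm}\label{thm:fmove}
Fix $q\ge2$. For all large $k$, there are minimum decycling sets $M$ and $M'$, with $M'$ obtained from $M$ by a sequence of F-moves, such that
\[
\ell(M')\ge(2-o(1))\,\ell(M)
\qquad\text{and}\qquad
\ell(M')-\ell(M)\ge q^{\,k-O(k^{8/9}\log k)}.
\]
In particular, Conjecture \textup{(B)} is false over every alphabet.
\end{thm}

Let $x$ be the level word from Proposition~\ref{prop:long}. Let $v_1,\dots,v_n$ be its vertices, where $v_i$ starts at position $i$. They are distinct by (L3), and $\pos(v_i)=i+R$. We will choose $M$ so that it cuts $x$ exactly once, near the middle, and then remove the cut by F-moves.

Fix an interval $J$ of $2R+G+2$ indices that contains $\lfloor n/2\rfloor$. By (L1), $|J|\le k$. A \textbf{gap} of a vertex set $T$ is a maximal interval of indices $i$ with $v_i\notin T$.

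\begin{lem}\label{lem:gap}
There is an upper set $T\subseteq T_x$ with exactly one gap, and this gap is contained in $J$.
\end{lem}

\begin{proof}
Let $T_0$ consist of $T_+$ and the ends of all climbs that start at some $v_p$ with $p\notin J$. Then $T_0\subseteq T_x$, the set $T_0$ satisfies (U2), and its gaps lie in $J$.

We claim that $T_0$ has a gap. Suppose that $v_i\in T_0$ has nonpositive height. By Lemma~\ref{lem:climb}, its core is a factor of some $v_p$ with $p\notin J$. Then $p\le i+R\le p+2R$, so $|i-p|\le R$. Therefore, if $T_0$ had no gap, the $G+2$ central indices of $J$ would all give vertices of positive height. By \eqref{eq:steep}, these heights would sum to at least $\lfloor(G+2)/2\rfloor\,\delta>2E$. But by \eqref{eq:pot} and (L2), they sum to at most $2U$. This proves the claim.

Now add the vertices of $T_x\setminus T_0$ one at a time, from highest to lowest. Every intermediate set satisfies (U2), so it is an upper set by Proposition~\ref{prop:upper}. Each step changes the number of gaps by at most one, and $T_x$ has no gap. So at some stage there is exactly one gap.
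\end{proof}

Fix such a set $T$ and an index $i_0$ in its gap. Let $M=M(T)$.

\begin{lem}\label{lem:barrier}
No walk in $T$ goes from a special vertex $g$ with $\pos(g)\le i_0$ to a special vertex $g'$ with $\pos(g')\ge i_0+2R$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:follow}, the word spelled by such a walk contains the factor of $x$ that runs from position $\pos(g)$ to position $\pos(g')+k-2-2R$. This range includes $i_0,\dots,i_0+k-2$. So the walk visits $v_{i_0}$, which is not in $T$.
\end{proof}

\begin{prop}\label{prop:before}
For large $k$, we have $\ell(M)\le n/2+13qk^3$.
\end{prop}

\begin{proof}
A walk avoiding $M$ consists of vertices in $T$ followed by vertices outside $T$. The second part has nonpositive heights, so Proposition~\ref{prop:onesided} applies to it. That proposition also applies to the first part if it has no special vertex.

Otherwise, let $g$ and $g'$ be the first and last special vertices of the first part. The vertices of this part before $g$, and those after $g'$, have positive height. So Proposition~\ref{prop:onesided} applies to both of these stretches. By Lemma~\ref{lem:follow}, there are $\pos(g')-\pos(g)$ edges between $g$ and $g'$. Both positions lie in $[1,n+2R]$. By Lemma~\ref{lem:barrier}, their difference is at most
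\[
\max(i_0,\,n-i_0)+2R\le n/2+2k.
\]
In total, the walk has at most $n/2+2k+3(4qk^3+1)$ edges.
\end{proof}

\begin{prop}\label{prop:after}
For large $k$, some sequence of F-moves takes $M$ to a set $M'$ that $x$ avoids.
\end{prop}

\begin{proof}
Let $A$ be the set of vertices from which $v_n$ can be reached by a walk in $T$, including $v_n$ itself. It contains every $v_i$ that comes after the gap. It contains no $v_i$ that comes before the gap, since otherwise there would be a walk in $T$ from $v_1$ to $v_n$, contrary to Lemma~\ref{lem:barrier}.

By (U3), we can order $A$ so that every edge within $A$ goes forward. Perform the F-move at each vertex of $A$, in this order. To see that the move at $f$ is allowed when its turn comes, consider an edge from $g$ to $f$.
\begin{itemize}
\item If $g\notin T$, then the edge enters $T$, so it belongs to $M$.
\item If $g\in T$, then $g\in A$, and the edge was added by the earlier move at $g$.
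\end{itemize}
In both cases the edge is still present, because only the move at $f$ can remove it.

Let $M'$ be the resulting set. No edge of $M'$ ends in $A$, and every edge of $M'\setminus M$ starts in $A$. An edge of $x$ that does not end in $A$ ends before or in the gap. Such an edge does not start in $A$ and does not enter $T$. By \eqref{eq:steep}, it is not in a flat orbit either. Hence no edge of $x$ belongs to $M'$.
\end{proof}

Propositions~\ref{prop:before} and~\ref{prop:after} give $\ell(M)\le n/2+13qk^3$ and $\ell(M')\ge n-1$. Since $n\ge q^{\,k-O(k^{8/9}\log k)}$, Theorem~\ref{thm:fmove} follows.

\end{document}
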